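# A short proof of irregularity for diffusion equations and polyconvex gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kim and Yan proved that $\partial_tu=\operatorname{div}\sigma(Du)$ has infinitely many Lipschitz, nowhere $C^1$ solutions whenever $\sigma$ satisfies their Condition $O_N$. They also proved that in every dimension $n\ge2$ some strongly polyconvex energy has a gradient satisfying Condition $O_5$. We give short, self-contained proofs of both theorems. The first follows from one plane wave, one relaxation lemma and Baire's theorem. For the second, we view a $T_5$-configuration as a closed chain of five projections. This reduces the nondegeneracy conditions, previously checked with computer assistance, to a short linear algebra argument valid in all dimensions.

## 1. Introduction

### 1.1. The theorems

Let $\Omega\subset\mathbb R^n$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$. Put $\mathbb M=\mathbb R^{m\times n}$ and $\mathbb V=\mathbb M\times\mathbb M$, and write $Y=(Y^1,Y^2)$ for $Y\in\mathbb V$. Let $\mathbb B_r\subset\mathbb V$ be the open ball of radius $r$ about $0$. We consider distributional solutions $u\in W^{1,\infty}(\Omega_T;\mathbb R^m)$, called Lipschitz solutions, of

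$$\partial_tu=\operatorname{div}\sigma(Du)\ \text{ in }\Omega_T,\qquad u=\bar u\ \text{ on }\partial\Omega_T. \tag{1}$$

Here $D$ and $\operatorname{div}$ act in $x$. The wave cone is

$$\Gamma=\{(p\otimes a,B):\ p\in\mathbb R^m,\ a\in\mathbb R^n\setminus\{0\},\ B\in\mathbb M,\ Ba=0\}.$$

A *$\Gamma$-segment* is a segment $[\alpha,\beta]\subset\mathbb V$ with $\alpha-\beta\in\Gamma$. We allow $\alpha=\beta$.

**Definition** ([GKY]). Let $N\ge2$. A continuous map $\sigma:\mathbb M\to\mathbb M$ satisfies *Condition $O_N$* if there are numbers $r_0>0$ and $0<\delta_1<\delta_2<\delta_0<1$, and continuous maps $\pi_i,\xi_i:\overline{\mathbb B}_{r_0}\to\mathbb V$ and $\chi_i:\overline{\mathbb B}_{r_0}\to[\delta_1,\delta_2]$, $i\in\mathbb Z/N$, such that

$$\pi_1(\rho)=\rho,\qquad \xi_i-\pi_i\in\Gamma,\qquad \pi_{i+1}=(1-\chi_i)\pi_i+\chi_i\xi_i, \tag{2}$$

and the following hold.

* **(P1)** Each $\xi_i$ takes values in the graph of $\sigma$. The sets $\xi_i^1(\overline{\mathbb B}_{r_0})$ are pairwise disjoint, and so are the sets $\pi_i^1(\overline{\mathbb B}_{r_0})$.
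* **(P2)** Put $\zeta_{i,\lambda}=(1-\lambda)\pi_i+\lambda\xi_i$. For $0<r\le r_0$ and $\lambda\in\{0\}\cup[\delta_0,1)$, the $N$ sets $\zeta_{i,\lambda}(\mathbb B_r)$ are open and pairwise disjoint.

Put $S_i(\lambda)=\zeta_{i,\lambda}(\mathbb B_{r_0})$. Let $\Sigma$ be the union of all $\Gamma$-segments $[\alpha,\beta]$ with $\alpha\in S_i(\lambda)$ and $\beta\in S_i(0)$, for some $i$ and some $\lambda\in[\delta_0,1)$.

In the notation of [GKY], $\kappa_i=1/\chi_i$, $\gamma_i=\pi_{i+1}-\pi_i$ and $\Sigma(1)=\Sigma$.

The *essential oscillation* of a function $f$ at $y$ is the infimum, over neighbourhoods $U$ of $y$, of $\operatorname{ess\,sup}_{U\times U}|f(y')-f(y'')|$. If it vanishes, $f$ is *essentially continuous* at $y$.

**Theorem 1.** *Let $m,n\ge1$ and let $\sigma$ satisfy Condition $O_N$. Suppose that $(\bar u,\bar v)\in C^1(\overline\Omega_T;\mathbb R^m\times\mathbb M)$ satisfies $\bar u=\operatorname{div}\bar v$ and $(D\bar u,\partial_t\bar v)\in\Sigma$ on $\overline\Omega_T$. Then for every $\delta>0$, problem (1) has infinitely many Lipschitz solutions $u$ with*

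$$\|u-\bar u\|_\infty+\|\partial_tu-\partial_t\bar u\|_\infty<\delta$$

*such that $Du$ is nowhere essentially continuous in $\Omega_T$.*

For $A\in\mathbb R^{2\times n}$ write $A=(A',A'')$, where $A'$ consists of the first two columns.

**Theorem 2.** *For every $n\ge2$ there are $\nu>0$ and a smooth convex $G:\mathbb R^{2\times n}\times\mathbb R\to\mathbb R$ such that, for*

$$F(A)=\tfrac\nu2|A|^2+G(A,\det A'),$$

*the map $DF$ satisfies Condition $O_5$. Moreover, $F$ is a quadratic polynomial outside a compact set. In particular, $|D^kF(A)|\le C_k(1+|A|)$ for all $k\ge1$.*

**Corollary 3.** *For all $m,n\ge2$ there is a smooth, strongly polyconvex $F$ on $\mathbb R^{m\times n}$, with the same growth bounds, such that (1) with $\sigma=DF$ and $\bar u=0$ has infinitely many Lipschitz, nowhere $C^1$ solutions, besides the stationary solution $0$.*

*Proof.* For $m=2$, apply Theorems 1 and 2 with $(\bar u,\bar v)=0$. This is allowed because $0=\pi_1(0)\in\Sigma$. For $m>2$, add $\frac\nu2|\tilde A|^2$ to the energy, where $\tilde A$ consists of the last $m-2$ rows, and set the last $m-2$ components of $u$ equal to zero. ∎

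### 1.2. Previous results

Müller and Šverák [MS] constructed Lipschitz, nowhere $C^1$ critical points of a strongly quasiconvex energy for $m=n=2$. Székelyhidi [Sz] did so for a strongly polyconvex energy, using a $T_5$-configuration. Mazowiecka and Schikorra [MaS] extended his result to all dimensions, using $T_N$-configurations with $N$ large.

Müller, Rieger and Šverák [MRS] treated parabolic systems with a small Hölder forcing term. Yan [Y1] obtained Lipschitz solutions of unforced polyconvex gradient flows by Baire category. In [Y2] he remarked that this method does not seem to produce nowhere $C^1$ solutions, and constructed them for $m=n=2$ by an explicit iteration.

The three statements above are due to Guo, Kim and Yan [GKY, Theorems 2.1 and 2.2, Corollary 2.3], apart from the small improvements listed below. Theirs is the only proof I know of. Liao and Yan [LY] use the same scheme for the stationary equation.

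### 1.3. What is new

The contribution of this paper is the two proofs.

**Theorem 1.** The proof in [GKY] builds nested $T_N$-laminates with explicit volume fractions, proves a stage theorem with seven conclusions, and follows the volume of every phase through infinitely many generations of cubes. We need none of this. Condition $O_N$ enters through two short facts about convex functions on segments (Lemma 6). A single relaxation lemma turns the first into the equation and the second into nowhere continuity.

**Theorem 2.** The proof in [GKY] solves explicitly for a parametrization of $T_5$-configurations and studies ten determinants of size $10n$. It ends with two $20\times20$ determinants. The nonvanishing of one is quoted from a MATLAB computation in [Y1], and the calculation for the other is not displayed. We replace this by one condition: any four of the five steps of the configuration can be adjusted so as to close it up. Lemma 7 proves this by hand, and all the openness requirements follow from it. The only numerical input is a table of twenty inequalities, printed in full.

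The proofs also give slightly more. The flux need only be continuous, where [GKY] assumes it locally Lipschitz. The irregular solutions form a residual set in the closure of the subsolutions. The energy $F$ is a smoothed maximum of six quadratic polynomials.

**Borrowed ideas.** The Baire method is due, in this context, to Dacorogna and Marcellini [DM]. We use it through points of continuity, following Kirchheim [K] and De Lellis and Székelyhidi [DS]. The iterated envelope in §2.2 is that of Kohn and Strang [KS]. The potentials in Lemma 4 are adapted from [GKY], but time acts only as a parameter, as in [MRS]. The base configuration in §3.1 is Székelyhidi's example [Sz] after a linear change of variables, and (4) is his criterion for polyconvexity. The idea of perturbing Hessians to obtain nondegeneracy comes from [MS, Sz]. No result of these papers is used without proof.

## 2. Proof of Theorem 1

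The set $\Sigma$ is bounded. It is open, because by (P2) a small translate of any defining segment is again a defining segment. By (2), it contains the half-open segments $[\pi_i(\rho),\xi_i(\rho))$ for all $\rho\in\mathbb B_{r_0}$.

Call $w=(u,z)$ a *subsolution* if $z=(Du,B)$, where

$$(u,B)-(\bar u,\partial_t\bar v)\in C_c^\infty(\Omega_T),\qquad \partial_tu=\operatorname{div}B\ \text{ in distributions},\qquad z(\Omega_T)\subset\Sigma .$$

Let $X_0$ be the set of subsolutions. It contains the element with $(u,B)=(\bar u,\partial_t\bar v)$.

Let $\mathcal C$ be the Banach space of all $u\in C(\overline\Omega_T;\mathbb R^m)$ with $\partial_tu\in L^\infty$, normed by $\|u\|_\infty+\|\partial_tu\|_\infty$. Let $\mathcal B$ be a closed ball of $L^2(\Omega_T;\mathbb V)$ containing all $\Sigma$-valued maps. We give $\mathcal B$ the weak topology, which is compact and metrizable. Let $X$ be the closure of $X_0$ in $\mathcal C\times\mathcal B$. It is a nonempty complete metric space.

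Passing to limits, every $(u,z)\in X$ satisfies $z=(Du,B)\in L^\infty$, $\partial_tu=\operatorname{div}B$, and $u=\bar u$ on $\partial\Omega_T$. So $u$ is Lipschitz, and it solves (1) as soon as $B=\sigma(Du)$ almost everywhere.

### 2.1. Plane waves

**Lemma 4.** *Let $\gamma=(p\otimes a,B)$ with $|a|=1$ and $Ba=0$. Let $\eta\in C_c^\infty(\mathbb R^{n+1})$, and let $f$ be smooth and $1$-periodic with mean zero. Then there are smooth pairs $(\varphi_k,\Psi_k)$, supported in $\operatorname{supp}\eta$, such that $\partial_t\varphi_k=\operatorname{div}\Psi_k$ and, uniformly as $k\to\infty$,*

$$|\varphi_k|+|\partial_t\varphi_k|=O(1/k),\qquad (D\varphi_k,\Psi_k)=\eta\,f(ka\cdot x)\,\gamma+O(1/k).$$

*Proof.* Take a periodic $\phi$ with $\phi''=f$. Put $h=k^{-2}\eta(x,t)\,\phi(ka\cdot x)$ and $\psi=a\cdot Dh$, and define

$$\varphi_k=\psi\,p,\qquad \Psi_k=\partial_th\;p\otimes a+(a\cdot D\psi)B-(BD\psi)\otimes a .$$

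The first term of $\Psi_k$ has divergence $\partial_t\varphi_k$, and the divergences of the other two cancel. The functions $\psi$, $\partial_t\psi$ and $\partial_th$ are $O(1/k)$, and $D\psi=\eta f(ka\cdot x)\,a+O(1/k)$. Since $Ba=0$, the estimates follow. ∎

### 2.2. Relaxation

Let $g:\Sigma\to\mathbb R$ be bounded and upper semicontinuous. Define

$$Rg(Y)=\inf\{\theta g(\alpha)+(1-\theta)g(\beta)\},$$

where the infimum is over all splittings $Y=\theta\alpha+(1-\theta)\beta$ with $0<\theta<1$ and $[\alpha,\beta]$ a $\Gamma$-segment in $\Sigma$. Clearly $\inf g\le Rg\le g$. Small translates of such a segment stay in $\Sigma$, so $Rg$ is again upper semicontinuous.

The iterates $R^lg$ decrease to a bounded Borel function $g^*$ with $\inf g\le g^*\le g$. Letting $l\to\infty$ in $R^{l+1}g(Y)\le\theta R^lg(\alpha)+(1-\theta)R^lg(\beta)$ shows that *$g^*$ is convex on every $\Gamma$-segment in $\Sigma$.*

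**Lemma 5.** *Let $U\subset\Omega_T$ and $O\subset X$ be open, and let $(u,z)\in X_0\cap O$. Then*

$$I(g):=\inf_{(\tilde u,\tilde z)\in X_0\cap O}\int_Ug(\tilde z)\ \le\ \int_Ug^*(z).$$

*Proof.* It suffices to prove $I(g)\le\int_URg(z)$ for every such $g$ and every $(u,z)\in X_0\cap O$. Indeed, this says that $I(g)\le I(Rg)$. Hence $I(g)\le I(R^lg)\le\int_UR^lg(z)$, and we let $l\to\infty$.

Fix $\varepsilon\in(0,1)$. Below, $C$ depends only on $\sup|g|$. Let $y\in U$ be a Lebesgue point of $Rg\circ z$. Choose a splitting $z(y)=\theta\alpha+(1-\theta)\beta$ with

$$\theta g(\alpha)+(1-\theta)g(\beta)<Rg(z(y))+\varepsilon.$$

Choose $r>0$ so that the $2r$-neighbourhood of $[\alpha,\beta]$ lies in $\Sigma$, $g\le g(\alpha)+\varepsilon$ within distance $2r$ of $\alpha$, and $g\le g(\beta)+\varepsilon$ within distance $2r$ of $\beta$. Every sufficiently small ball $Q\Subset U$ centred at $y$ satisfies

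$$|z-z(y)|<r\ \text{ on }Q,\qquad \big(\theta g(\alpha)+(1-\theta)g(\beta)\big)|Q|\le\int_Q\big(Rg(z)+\varepsilon\big).$$

For such a ball, apply Lemma 4 with $\gamma=\alpha-\beta$ and the following $\eta$ and $f$. The cutoff $\eta\in C_c^\infty(Q;[0,1])$ equals $1$ outside a subset of $Q$ of measure at most $\varepsilon|Q|$. The profile $f$ is a mollification of the square wave that equals $1-\theta$ on a fraction $\theta$ of each period and $-\theta$ on the rest. We mollify so little that the wave changes on at most a fraction $\varepsilon$ of each period.

For large $k$, the map $z_k=z+(D\varphi_k,\Psi_k)$ lies on $Q$ within $2r$ of the point

$$z(y)+\eta f(ka\cdot x)\gamma\in[\alpha,\beta].$$

So $z_k$ takes values in $\Sigma$. By periodicity, as $k\to\infty$ this point equals $\alpha$ on a fraction $\theta$ of $Q$ and $\beta$ on a fraction $1-\theta$, up to errors of at most $2\varepsilon$. Therefore

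$$\limsup_{k\to\infty}\int_Qg(z_k)\le\int_Q\big(Rg(z)+C\varepsilon\big). \tag{3}$$

By Vitali's covering theorem, finitely many disjoint balls of this kind cover $U$ up to measure $\varepsilon$. Add all the corresponding waves to $(u,z)$. For large $k$ this gives subsolutions $(u_k,z_k)$. Since each profile has mean zero, they converge to $(u,z)$ in $X$, and so eventually lie in $O$. Summing (3) gives $I(g)\le\int_URg(z)+C\varepsilon(1+|U|)$. Let $\varepsilon\to0$. ∎

### 2.3. Two envelopes

**Lemma 6.**

* *(a) If $g(A,B)=|B-\sigma(A)|$, then $g^*=0$ on $\Sigma$.*
* *(b) If $g=-\mathbf 1_{S_j(0)}$ for some $j$, then $g^*<0$ on $\Sigma$.*

*Proof.* Both functions are bounded and upper semicontinuous on $\Sigma$. By convexity on the segments defining $\Sigma$, it suffices to prove the claims on the sets $S_i(\lambda)$, $0\le\lambda<1$. Fix $\rho\in\mathbb B_{r_0}$ and put $\phi_i(\lambda)=g^*(\zeta_{i,\lambda}(\rho))$. Each $\phi_i$ is convex on $[0,1)$, and (2) gives

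$$\phi_{i+1}(0)=\phi_i(\chi_i),\qquad\text{where }\chi_i=\chi_i(\rho)\in(0,1).$$

(a) We have $0\le g^*\le g$, and $g$ is continuous on $\mathbb V$ and vanishes at $\xi_i(\rho)$. So $\phi_i(\lambda)\to0$ as $\lambda\to1$, and convexity gives $0\le\phi_i(\lambda)\le(1-\lambda)\phi_i(0)$. Going once around the cycle, $\phi_i(0)\le\phi_i(0)\prod_l(1-\chi_l)$. Hence $\phi_i(0)=0$ and $\phi_i\equiv0$.

(b) We have $\phi_i\le0$ and $\phi_j(0)=-1$. A nonpositive convex function on $[0,1)$ that is negative at $0$ is negative everywhere. So $\phi_j<0$, hence $\phi_{j+1}(0)<0$, hence $\phi_{j+1}<0$, and so on around the cycle. ∎

### 2.4. Baire's theorem

**A generic element of $X$ solves (1).** The function $\mathcal E(u,z)=\|z\|_{L^2}$ is lower semicontinuous on $X$. The boundaries of the closed sets $\{\mathcal E\le q\}$, $q\in\mathbb Q$, are nowhere dense, and $\mathcal E$ is continuous at every point outside their union.

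Let $(u,z)$ be such a point. Apply Lemmas 5 and 6(a) with $U=\Omega_T$ to shrinking neighbourhoods $O$ of $(u,z)$, each of which meets $X_0$. We obtain subsolutions $(u_k,z_k)\to(u,z)$, with $z_k=(Du_k,B_k)$, such that

$$\int_{\Omega_T}|B_k-\sigma(Du_k)|\to0.$$

The $z_k$ converge weakly to $z$ and their norms converge to that of $z$. So they converge strongly in $L^2$, and a subsequence converges almost everywhere. Hence $B=\sigma(Du)$ almost everywhere.

**For a generic element of $X$, $Du$ is nowhere essentially continuous.** By (P1), the compact sets $\pi_1^1(\overline{\mathbb B}_{r_0})$ and $\pi_2^1(\overline{\mathbb B}_{r_0})$ are at a distance $d>0$. Let $Q\subset\Omega_T$ be an open ball and let $K\subset\mathbb M$ be a closed ball of radius less than $d/2$. Put

$$Z(Q,K)=\{(u,z)\in X:\ Du\in K\text{ a.e. in }Q\}.$$

This set is closed, since $K$ is closed and convex. We claim that it has empty interior. The ball $K$ misses $\pi_j^1(\overline{\mathbb B}_{r_0})$ for $j=1$ or $j=2$. By Lemmas 5 and 6(b) with $U=Q$, every nonempty open $O\subset X$ contains a subsolution with $z\in S_j(0)$ on a subset of $Q$ of positive measure. This subsolution is not in $Z(Q,K)$, which proves the claim.

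If the essential oscillation of $Du$ at some point is less than $d/2$, then $(u,z)\in Z(Q,K)$ for some $Q$ and $K$ with rational centres and radii. So, outside a meagre subset of $X$, the essential oscillation of $Du$ is at least $d/2$ at every point.

**Conclusion.** By Baire's theorem, the elements with both properties are dense in $X$. Their first components therefore come arbitrarily close to $\bar u$ in $\mathcal C$. None of them equals $\bar u$, because $D\bar u$ is continuous. So infinitely many lie within distance $\delta$ of $\bar u$. This proves Theorem 1. ∎

**Remark.** If the variable $t$ is deleted and $\partial_t\bar v$ is replaced by a continuous divergence-free field, the same proof gives the main theorem of [LY] for $\operatorname{div}\sigma(Du)=0$.

## 3. Proof of Theorem 2

Now $m=2$, so $\dim\mathbb V=4n$. Indices are taken modulo $5$. We regard $\mathbb R^2\subset\mathbb R^n$ and $\mathbb R^{2\times2}\subset\mathbb M$ by padding with zeros, and we write $(s,t)^\perp=(-t,s)$.

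### 3.1. One configuration

Take the following data.

$$
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
a_j&(1,0)&(0,1)&(2,-1)&(1,0)&(0,1)\\
p_j&(2,1)&(1,0)&(0,-1)&(-2,1)&(-1,-1)\\
q_j&(4,-11)&(1,1)&(-3,16)&(2,-21)&(-4,15)\\
10c_j&0&11&-419&244&-2\\
10d_j&-75&64&-82&76&-79
\end{array}
$$

Put $C_j=p_j\otimes a_j$ and $E_j=q_j\otimes a_j^\perp$. Then $E_ja_j=0$ and $\sum C_j=\sum E_j=0$. Two further facts will be used.

* **(I1)** Any four of the $C_j$ form a basis of $\mathbb R^{2\times2}$. Indeed, $C_1,C_4$ span $\mathbb R^2\otimes(1,0)$, while $C_2,C_5$ span $\mathbb R^2\otimes(0,1)$, and the five matrices sum to zero.
* **(I2)** For each $j$, the vectors $p_j$ and $p_{j+1}$ are linearly independent.

Define

$$P_1=0,\qquad P_{j+1}=P_j+(C_j,E_j),\qquad (A_j,B_j)=P_j+2(C_j,E_j).$$

The matrices $P_j^1$ are distinct by (I1). The $A_j$ are distinct too:

$$
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
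A_j&\begin{pmatrix}4&0\\2&0\end{pmatrix}&\begin{pmatrix}2&2\\1&0\end{pmatrix}&\begin{pmatrix}2&1\\-3&2\end{pmatrix}&\begin{pmatrix}-2&1\\1&1\end{pmatrix}&\begin{pmatrix}0&-1\\0&-1\end{pmatrix}\\
B_j&\begin{pmatrix}0&8\\0&-22\end{pmatrix}&\begin{pmatrix}-2&4\\-2&-11\end{pmatrix}&\begin{pmatrix}-7&-8\\31&53\end{pmatrix}&\begin{pmatrix}-4&2\\15&-21\end{pmatrix}&\begin{pmatrix}4&0\\-15&0\end{pmatrix}
\end{array}
$$

We claim that

$$w_{ij}:=c_j-c_i-\langle B_i,A_j-A_i\rangle-d_i\det(A_j-A_i)'\ \ge\ \tfrac1{10}\qquad(i\ne j). \tag{4}$$

With $i$ indexing rows, the arrays $\langle B_i,A_j-A_i\rangle$ and $\det(A_j-A_i)'$ are

$$
\begin{pmatrix}0&16&-36&-14&14\\-14&0&-18&-7&5\\43&10&0&99&-36\\10&7&-97&0&15\\-14&-7&53&-23&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&2&1&-5&2\\2&0&-4&-4&-1\\1&-4&0&4&12\\-5&-4&4&0&-6\\2&-1&12&-6&0\end{pmatrix}.
$$

Hence

$$
(10\,w_{ij})=\begin{pmatrix}0&1&16&9&8\\1&0&6&559&1\\71&2&0&1&1761\\36&1&3&0&60\\300&4&1&2&0\end{pmatrix},
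$$

which proves (4).

### 3.2. Chains of projections

Let $\mathcal H$ be the open set of $5$-tuples $H=(H_j)$ of symmetric linear maps of $\mathbb M$ such that $\langle H_jA,A\rangle>0$ for all $A$ of rank one. For $H\in\mathcal H$ put

$$\sigma_j(A)=B_j+H_j(A-A_j),\qquad e_j(A,B)=B-\sigma_j(A).$$

We will later construct $F$ with $DF=\sigma_j$ near $A_j$.

Given $Y=(A,B)\in\mathbb V$ and $a\neq0$, the linear equation

$$\big(H_j(p\otimes a)\big)a=e_j(Y)\,a \tag{5}$$

for $p\in\mathbb R^2$ has a positive definite matrix, so it has a unique solution. It says exactly that $(\sigma_j(A+p\otimes a)-B)a=0$. Thus

$$\Pi_j(Y,a):=\big(A+p\otimes a,\ \sigma_j(A+p\otimes a)\big)$$

lies on the graph of $\sigma_j$ and satisfies $\Pi_j(Y,a)-Y\in\Gamma$.

A *control* for step $j$ is a pair $\tau=(\chi,a)\in(0,1)\times\mathbb R^n$ with $(a-a_j)\cdot a_j=0$. Controls form an open subset of an $n$-dimensional affine space. The step with control $\tau$ is

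$$\Phi_j(Y,\tau)=(1-\chi)Y+\chi\,\Pi_j(Y,a).$$

The *base control* is $\tau_j^0=(\frac12,a_j)$. For every $H\in\mathcal H$, uniqueness in (5) gives $\Pi_j(P_j,a_j)=(A_j,B_j)$, and hence $\Phi_j(P_j,\tau_j^0)=P_{j+1}$.

For each $i$, start at $P_{i+1}$ and perform the steps $i+1,\dots,i+4$. The endpoint is a smooth $\mathbb V$-valued function of the four controls, that is, of $4n$ variables. Let $J_i(H)$ be its Jacobian determinant at the base controls.

**Lemma 7.** *The set of $H$ for which $J_1(H),\dots,J_5(H)$ are all nonzero is dense in $\mathcal H$.*

*Proof.* By Cramer's rule in (5), each $J_i$ is a rational function of $H$ with no poles in $\mathcal H$. So it suffices to find, for each $i$ separately, one $H\in\mathcal H$ with $J_i(H)\ne0$. The only special properties of the data that we use are (I1) and (I2), which are invariant under cyclic shifts. We may therefore assume that the four steps are $1,2,3,4$. Choose

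$$H_1A=H_2A=(hA',A''),\qquad H_3A=H_4A=(hA',2A''),\qquad H_5=I.$$

By (I1), we can take $h>0$ so large that, for each choice of sign, the four matrices $C_j\pm E_j/h$, $1\le j\le4$, are linearly independent.

Write $Y_1=P_1$ and $Y_{j+1}=\Phi_j(Y_j,\tau_j)$, and let $\xi_j$ be the projected point in step $j$. Take a variation $(\dot\chi_j,\dot a_j)_{j=1}^4$ of the base controls in the kernel of the derivative, and denote derivatives along it by dots. We must show that it is zero. We have

$$\dot Y_1=\dot Y_5=0,\qquad \dot Y_{j+1}=\tfrac12(\dot Y_j+\dot\xi_j)+2\dot\chi_j(C_j,E_j),\qquad \dot\xi_j^2=H_j\dot\xi_j^1. \tag{6}$$

Also, $\frac12(\xi_j-Y_j)$ has the form $(p\otimes a,E)$ with $Ea=0$, and the base values of $p,a,E$ are $p_j,a_j,E_j$. So its derivative $(\dot C_j,\dot E_j)$ satisfies

$$\dot C_j=\dot p_j\otimes a_j+p_j\otimes\dot a_j,\qquad \dot E_ja_j+E_j\dot a_j=0. \tag{7}$$

Since $\dot a_j\cdot a_j=0$, we can write $\dot a_j=(s_ja_j^\perp,b_j)$ with $s_j\in\mathbb R$ and $b_j\in\mathbb R^{n-2}$.

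*Step 1: $\dot\chi_j=0$.* Let $\ell(A,B)=B'-hA'$. Then $\ell(\dot\xi_j)=0$, so (6) gives

$$0=\ell(\dot Y_5)=\sum_{j=1}^42^{j-3}\dot\chi_j\,(E_j-hC_j).$$

Hence every $\dot\chi_j$ vanishes. Now (6) shows that $\ell(\dot Y_j)=0$ for all $j$, and that $\dot Y_{j+1}-\dot Y_j=(\dot C_j,\dot E_j)$. In particular, $\dot E_j'=h\dot C_j'$ and $\sum_{j=1}^4\dot C_j=0$.

*Step 2: $s_j=0$.* Substituting $\dot E_j'=h\dot C_j'$ into (7) gives $|a_j|^2(h\dot p_j+s_jq_j)=0$. Therefore

$$\dot C_j'=s_j\big(p_j\otimes a_j^\perp-h^{-1}q_j\otimes a_j\big)=s_j\,(C_j+E_j/h)^\perp,$$

where $\perp$ acts on each row. These four matrices sum to zero, so every $s_j$ vanishes.

*Step 3: $b_j=0$.* This step is empty if $n=2$. Solve (6) forwards from $\dot Y_1=0$ and backwards from $\dot Y_5=0$:

$$(A,B):=\dot Y_3=\tfrac14\dot\xi_1+\tfrac12\dot\xi_2=-\dot\xi_3-2\dot\xi_4.$$

The first expression gives $B''=A''$ and the second gives $B''=2A''$. So $A''=0$. Since $A=\dot C_1+\dot C_2=-\dot C_3-\dot C_4$, this means

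$$p_1\otimes b_1+p_2\otimes b_2=0=p_3\otimes b_3+p_4\otimes b_4.$$

By (I2), every $b_j$ vanishes. ∎

### 3.3. The energy

Let $L$ be the symmetric map of $\mathbb M$ with $\frac12\langle LA,A\rangle=\det A'$, and put $\nu=1/400$. The conditions

$$\nu I<H_j-d_jL<2\nu I\qquad(1\le j\le5) \tag{8}$$

define a nonempty open set. It lies in $\mathcal H$, because $\det A'=0$ when $A$ has rank one. By Lemma 7 we can fix an $H$ satisfying (8) with all $J_i(H)\ne0$. Put

$$f_j(A)=c_j+\langle B_j,A-A_j\rangle+\tfrac12\langle H_j(A-A_j),A-A_j\rangle\qquad(1\le j\le5),$$

so that $Df_j=\sigma_j$. Since $|A_i-A_j|^2\le39$, (4) and (8) give

$$f_j(A_j)-f_i(A_j)\ge w_{ij}-\nu|A_i-A_j|^2>0\qquad(i\ne j).$$

Add a sixth polynomial $f_\infty(A)=M|A|^2-M'$. Take $M>\nu+\max_j\|H_j\|$, and then $M'$ so large that $f_\infty(A_j)<c_j$ for all $j$. Then $f_j$ is strictly the largest of the six polynomials at $A_j$, and $f_\infty-f_j\to+\infty$ as $|A|\to\infty$.

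Each of the six polynomials has the form $\frac\nu2|A|^2+G_j(A,\det A')$ with $G_j$ smooth and convex. This is clear for $f_\infty$. For $1\le j\le5$, (8) allows us to take $G_j(A,s)$ to be $d_js$ plus a convex quadratic polynomial in $A$.

Let $\mu:\mathbb R^6\to\mathbb R$ be the convolution of the function $\max$ with a nonnegative even mollifier of radius $\varepsilon$. Then $\mu$ is smooth, convex and nondecreasing in each variable. Adding a constant to all six variables adds that constant to $\mu$. If one variable exceeds all the others by more than $2\varepsilon$, then $\mu$ equals that variable. Define

$$F=\mu(f_1,\dots,f_5,f_\infty),\qquad G=\mu(G_1,\dots,G_5,G_\infty).$$

Then $G$ is smooth and convex, and $F(A)=\frac\nu2|A|^2+G(A,\det A')$. Outside a compact set, $F=f_\infty$. For small $\varepsilon$ we have $F=f_j$ near $A_j$, and so

$$DF=\sigma_j\quad\text{near }A_j. \tag{9}$$

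### 3.4. Condition $O_5$

A *closed chain* is a tuple $(Y_j,\tau_j)_{j\in\mathbb Z/5}$ with $Y_{j+1}=\Phi_j(Y_j,\tau_j)$ for all $j$. One example is $o=(P_j,\tau_j^0)_j$. Along a closed chain, let $\chi_j$ be the first component of $\tau_j$, and let $\xi_j$ be the projected point in step $j$.

Fix $i$. A pair $(Y_i,\tau_i)$ near $(P_i,\tau_i^0)$ determines $Y_{i+1}$. Since $J_i(H)\neq0$, the implicit function theorem gives locally unique controls for the other four steps that lead from $Y_{i+1}$ back to $Y_i$, and they depend smoothly on $(Y_i,\tau_i)$. So the closed chains near $o$ form a smooth manifold $\mathcal M$ of dimension $5n$, and *for every $i$, the pair $(Y_i,\tau_i)$ is a coordinate system on $\mathcal M$ near $o$.*

For $0\le\lambda\le1$ define maps $\mathcal M\to\mathbb V$ by

$$\zeta_{i,\lambda}=(1-\lambda)Y_i+\lambda\xi_i,\qquad \Theta_{i,\lambda}=\big(\zeta_{i,\lambda}^1,\ e_i(Y_i)\big).$$

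The map $e_i$ is affine and vanishes at $\xi_i$, so $e_i(\zeta_{i,\lambda})=(1-\lambda)e_i(Y_i)$. Therefore

$$\zeta_{i,\lambda}=\Lambda_{i,\lambda}\circ\Theta_{i,\lambda},\qquad \Lambda_{i,\lambda}(A,e)=\big(A,\ \sigma_i(A)+(1-\lambda)e\big), \tag{10}$$

and $\Lambda_{i,\lambda}$ is an affine isomorphism for $\lambda<1$.

Each $\Theta_{i,\lambda}$, including $\lambda=1$, is a submersion at $o$. To see this, freeze $\tau_i=\tau_i^0$ and describe $Y_i$ by the affine coordinates $(A,e)=(Y_i^1,e_i(Y_i))$. The solution of (5) is then a linear function $p(e)$ of $e$ alone. So $\Theta_{i,\lambda}$ becomes the invertible shear

$$(A,e)\mapsto\big(A+\lambda\,p(e)\otimes a_i,\ e\big).$$

Thus the ten kernels of $D\Theta_{i,0}(o)$ and $D\Theta_{i,1}(o)$ are $n$-dimensional subspaces of $T_o\mathcal M$. Finitely many subspaces of the same dimension have a common complement. Choose a $4n$-dimensional submanifold $\mathcal N\subset\mathcal M$ through $o$ tangent to such a complement. On $\mathcal N$, all ten maps have invertible derivative at $o$.

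In particular, by (10), $\rho=Y_1=\zeta_{1,0}$ is a coordinate on $\mathcal N$ near $o$, and $\rho=0$ at $o$. Regard $\pi_i:=Y_i$, $\xi_i$ and $\chi_i$ as functions of $\rho\in\overline{\mathbb B}_{r_0}$. They satisfy (2) by construction. Take $\delta_1=\frac13$ and $\delta_2=\frac23$. If $r_0$ is small and $\delta_0\in(\frac23,1)$ is close to $1$, the remaining requirements hold by continuity:

* We have $\chi_i\in[\delta_1,\delta_2]$, because $\chi_i(0)=\frac12$.
* Each $\xi_i$ lies on the graph of $\sigma_i$ near $(A_i,B_i)$, and hence on the graph of $DF$ by (9).
* The disjointness conditions in (P1) and (P2) hold, because the $A_i$ are distinct and the $P_i^1$ are distinct.
* For $\lambda\in\{0\}\cup[\delta_0,1]$, the derivative in $\rho$ of $\Theta_{i,\lambda}=(1-\lambda)\Theta_{i,0}+\lambda\Theta_{i,1}$ is invertible throughout $\mathbb B_{r_0}$. By (10), $\zeta_{i,\lambda}$ is then a local diffeomorphism on $\mathbb B_{r_0}$ for $\lambda\in\{0\}\cup[\delta_0,1)$. So $\zeta_{i,\lambda}(\mathbb B_r)$ is open for every $r\le r_0$.

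Hence $DF$ satisfies Condition $O_5$. This proves Theorem 2. ∎
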